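# The Expected Optimum of Random Number Partitioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split $n$ independent uniform numbers from $[0,1]$ into two parts whose sums are as close as possible. The median of the difference has been known since 1986 to have order $\sqrt n\,2^{-n}$, but even the exponential rate of its mean has remained undetermined. We prove that the mean is asymptotic to $\sqrt{2\pi n/3}\,2^{-n}$. More generally, we find the asymptotics of every moment of the optimum, for any fixed number of parts and for weights in any fixed dimension, under a tail condition which is necessary. The result has two components: a tail bound for the optimum, and a Poisson limit theorem for the best partitions. The latter proves a conjecture of Bovier and Kurkova.

**Contents.** 1. Introduction. 2. Outline of the proof. 3. An entropy–rank inequality. 4. The Poisson limit. 5. Truncated weights. 6. Large weights.

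## 1 Introduction

Karmarkar, Karp, Lueker and Odlyzko [KKLO] showed that when $n$ random numbers are divided optimally into two parts, the difference between the two sums has median of order $\sqrt n\,2^{-n}$. Their argument does not control the expected difference, which they left open. The obstacle is that a set of inputs of probability $1.9^{-n}$ could dominate the expectation. In this paper we obtain an asymptotic formula for the expectation, for two parts and for any fixed number of parts.

We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$, and $U\sim V$ if $U/V\to1$ as $n\to\infty$. We put $[n]=\{1,\dots,n\}$.

**Theorem 1.1.** *Fix $k\ge2$, and let $X_1,\dots,X_n$ be independent and uniform on $[0,1]$. Then*
$$
\mathbb E\Big[\min_{\sigma:[n]\to[k]}\ \max_{j\in[k]}\sum_{\sigma(i)=j}X_i-\frac1k\sum_{i=1}^nX_i\Big]\sim c_k\sqrt n\,k^{-n/(k-1)},
$$
*where*
$$
c_k=\sqrt{\frac{2\pi}3}\;\Gamma\Big(\frac k{k-1}\Big)\Big(\frac{k!^2}{k^{3k/2}}\Big)^{1/(k-1)}.
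$$
*In particular, $\mathbb E\min_\pm|\pm X_1\pm\dots\pm X_n|\sim\sqrt{2\pi n/3}\;2^{-n}$.*

Numerically,
$$c_2=0.723\ldots,\qquad c_3=0.649\ldots,\qquad c_4=0.672\ldots,\qquad c_5=0.702\ldots.$$

In scheduling terms, Theorem 1.1 gives the expected excess of the optimal makespan on $k$ identical machines over the average load. For $k=2$, the best previous bound we know of is due to Lueker [L], who proved that the expectation is $O(e^{-cn})$ with a constant $0<c<\log2$. The true behaviour was predicted by Mertens [M], who treated the costs of different partitions as independent.

Theorem 1.1 follows from two more general results, a limit law and a criterion for the convergence of moments. Fix $k\ge2$ and $d\ge1$, and put
$$D=d(k-1),\qquad \varepsilon_n=\sqrt n\,k^{-n/D}.$$
Throughout, $X$ is a random vector in $\mathbb R^d$ with a bounded density $f$ and with $\mathbb E|X|^2<\infty$, and $Q=\mathbb E XX^{T}$. The *weights* $X_1,\dots,X_n$ are independent copies of $X$. A *partition* is any map $\sigma:[n]\to[k]$. Its loads are $S_j=\sum_{\sigma(i)=j}X_i$, and its *imbalance* is
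$$Y(\sigma)=(S_1-S_k,\dots,S_{k-1}-S_k)\in\mathbb R^D.$$
Two partitions are *equivalent* if they differ by a relabelling of the parts. Let $\Sigma_n$ be any nonrandom set of representatives of the equivalence classes.

**Theorem 1.2.** *The points $Y(\sigma)/\varepsilon_n$, $\sigma\in\Sigma_n$, converge in distribution to a Poisson process on $\mathbb R^D$ of constant intensity*
$$\lambda=\frac{k^{d(k-2)/2}}{k!\,(2\pi)^{D/2}(\det Q)^{(k-1)/2}}.$$

A *cost function* is a continuous $g:\mathbb R^D\to[0,\infty)$ which is positive away from $0$, satisfies $g(ty)=tg(y)$ for $t\ge0$, and is such that $g(s_1-s_k,\dots,s_{k-1}-s_k)$ is symmetric in $s_1,\dots,s_k$. Fix one, and put
$$\Delta_n=\min_\sigma g(Y(\sigma)),\qquad V=\operatorname{vol}\{g\le1\}.$$
Theorem 1.2 implies that
$$\mathbb P(\Delta_n>t\varepsilon_n)\to\exp(-\lambda Vt^D)\qquad(t>0).\tag{1.1}$$

**Theorem 1.3.** *The following are equivalent.*

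*(a) $\mathbb Ee^{b|X|}<\infty$ for every $b>0$.*

*(b) $\mathbb E\Delta_n^p\sim\Gamma(1+p/D)\,(\lambda V)^{-p/D}\varepsilon_n^p$ for every $p>0$.*

Thus (b) holds for bounded weights and for Gaussian weights. To deduce Theorem 1.1, take $d=p=1$, $Q=1/3$ and $g=\max_js_j-\bar s$, where $\bar s$ is the average of the $s_j$. In the variables $z_j=1-s_j+\bar s$, the set $\{g\le1\}$ is the simplex $z_j\ge0$, $\sum z_j=k$. The map $(z_j)_{j<k}\mapsto(s_j-s_k)_{j<k}$ multiplies volume by $k$. Hence $V=k^k/(k-1)!$, which gives the stated value of $c_k$.

*Remark 1.1.* A single exponential moment is not enough, even for $p=1$. Let $X$ be exponential with mean $1$, and let $k=2$. At most one weight exceeds the sum of all the others, so
$$\mathbb E\min_\pm|\pm X_1\pm\dots\pm X_n|\ge n\,\mathbb E(X_1-X_2-\dots-X_n)_+=n2^{1-n}.$$
The median still has order $\sqrt n\,2^{-n}$. We do not determine the mean for such laws.

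For $k=2$ and $d=1$, Theorem 1.2 goes back to Borgs, Chayes and Pittel [BCP]; see also [BCMN]. Costello [C] treated two parts and Gaussian vectors, and Turner, Meka and Rigollet [TMR] allowed the dimension to grow. For $k\ge3$, Bovier and Kurkova [BK] proved Poisson convergence for uniform weights when every part is required to have exactly $n/k$ elements. They conjectured that Poisson convergence also holds without this restriction [BK, Section 5], and Theorem 1.2 confirms it. The version with integer weights and $k\ge3$ is studied in [BME] and [P]. These works concern typical inputs, whereas Theorem 1.3 requires control of exponentially rare ones.

Apart from standard probability and Fourier analysis, we use only Erdős's form of the Littlewood–Offord lemma [E]. In Section 3 we bound the rank of a linear system by the size of a spanning forest in a graph on the parts, and then apply convexity to the component sizes. Eberhard, Ford and Koukoulopoulos [EFK, Section 5.2] use this device for pairs of partitions, building on [Ko]. We need an entropy version for arbitrarily many partitions. Tuples of partitions with equal parts are also counted by rank in [BK]. The greedy rule in Section 6 is the inner product rule studied in [ANSV].

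## 2 Outline of the proof

Both theorems are proved by taking moments of the number of partitions with small imbalance. There are two difficulties.

The first is that for $k\ge3$ these moments can be dominated by partitions whose parts have very different sizes. Call $\sigma$ *balanced* if every part has size within $n^{2/3}$ of $n/k$. By Hoeffding's inequality,
$$\#\{\text{unbalanced }\sigma\}\le2k\,e^{-2n^{1/3}}k^n.\tag{2.1}$$
We count only balanced partitions. Section 3 shows that this removes the difficulty, and Theorem 1.2 follows in Section 4.

The second is that Theorem 1.3 tolerates only exceptional events whose probability is smaller than every exponential. We split a smoothed count of partitions into low and high frequencies. The low frequencies give a positive main term outside such an event. For the high frequencies we take a $q$-th moment with $q$ very large. The $q$-tuples of partitions with many linear dependencies are handled by Section 3, and those of low entropy are too few to matter. For every remaining tuple, the Littlewood–Offord lemma forces cancellation. In Section 5 this argument yields the following proposition, in which $f_M$ is the density of $X$ conditioned on $|X|\le M$.

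**Proposition 2.1.** *Suppose that $|X|$ has finite moments of all orders, and fix $p>0$. Let $n$ be sufficiently large, let $n^{1/10}\le M\le n^{1/8}$, and let the weights be independent with density $f_M$. Then, uniformly for $y\in\mathbb R^D$ with $|y|\le n^{1/3}$,*
$$\mathbb E\min_\sigma|y+Y(\sigma)|_\infty^p\ll\varepsilon_n^p.$$

In Section 6 we remove the truncation, by using a few small weights to offset the large ones.

Implied constants may depend on $k,d,f,g$ and on parameters declared to be fixed, but never on $n$, $M$ or $y$. The letter $c$ denotes a positive constant of the same kind. We write $e(t)=e^{2\pi it}$ and $\widehat F(\xi)=\int F(z)e(-\langle\xi,z\rangle)\,dz$. Fix $M_0$ with $\mathbb P(|X|\le M_0)\ge1/2$, and put $f_\infty=f$.

**Lemma 2.2.** *The following hold uniformly for $M_0\le M\le\infty$.*

*(a) For $m\ge2$ and $L\ge0$,*
$$\int_{|x|\ge L/\sqrt m}|\widehat{f_M}(x)|^m\,dx\ll m^{-d/2}\big(e^{-cL^2}+e^{-cm}\big).$$

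*(b) A sum of $m\ge1$ independent vectors with density $f_M$ has density $O(m^{-d/2})$.*

*(c) $\sup_{|x|\ge L}|\widehat{f_M}(x)|\to0$ as $\min(L,M)\to\infty$.*

*Proof.* The law $f_{M_0}$ has nonsingular covariance, and $|\widehat{f_{M_0}}|$ is less than $1$ away from the origin and tends to $0$ at infinity. Hence $|\widehat{f_{M_0}}(x)|\le1-c\min(|x|^2,1)$. Since $f_M\ge f_{M_0}/2$, we have $|\widehat{f_M}|\le(1+|\widehat{f_{M_0}}|)/2$, so the same bound holds for $f_M$ with $c/2$ in place of $c$. Also $f_M\le2f$, so $\int|\widehat{f_M}|^2\ll1$ by Plancherel's theorem. Treating $|x|\le1$ and $|x|>1$ separately gives (a). Part (b) is clear for $m=1$, and otherwise follows from (a) by Fourier inversion. Part (c) follows from the Riemann–Lebesgue lemma and $\|f_M-f\|_1\to0$. ∎

We next set up notation for a tuple $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_q)$ of partitions, with $q$ fixed. Its $i$-th *column* is $(\sigma_1(i),\dots,\sigma_q(i))\in\Omega=[k]^q$. Let $n_\omega$ be the number of columns equal to $\omega$. The *type* of $\boldsymbol\sigma$ is the probability measure $\nu=(n_\omega/n)_{\omega\in\Omega}$, and its *support* is $\{\omega:n_\omega>0\}$. Write $H$ for entropy. There are at most $(n+1)^{k^q}$ types, and
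$$\#\{\boldsymbol\sigma\text{ of type }\nu\}\le e^{nH(\nu)}.\tag{2.2}$$

Let $u_\omega\in\mathbb Z^{q(k-1)}$ have entries $1_{\omega_l=j}-1_{\omega_l=k}$, for $l\le q$ and $j<k$. Then
$$Y(\boldsymbol\sigma):=(Y(\sigma_1),\dots,Y(\sigma_q))=\sum_\omega u_\omega\otimes Z_\omega,\tag{2.3}$$
where $Z_\omega$ is the sum of the $n_\omega$ weights with column $\omega$. We regard $Y(\boldsymbol\sigma)$ as a list of $q(k-1)$ blocks $Y_a\in\mathbb R^d$. The *rank* $\operatorname{rk}B$ of $B\subset\Omega$ is the dimension of the span of $\{u_\omega:\omega\in B\}$. If the support of $\boldsymbol\sigma$ has rank $\rho$, we put
$$\kappa(\boldsymbol\sigma)=q(k-1)-\rho,\qquad\beta(\boldsymbol\sigma)=\Big(\min_{n_\omega>0}n_\omega\Big)^{-d\rho/2}\le1.$$

**Lemma 2.3.** *Let the weights have density $f_M$, where $M_0\le M\le\infty$. Let $r>0$, and let $F_a:\mathbb R^d\to[0,r^{-d}]$ satisfy $\int F_a\le1$ for each $a\le q(k-1)$. Then*
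$$\mathbb E\prod_aF_a(Y_a)\ll\beta(\boldsymbol\sigma)\,r^{-d\kappa(\boldsymbol\sigma)}.$$
*In particular, $\mathbb P(|Y(\boldsymbol\sigma)|_\infty\le r)\ll r^{d\rho}$.*

*Proof.* Choose $\rho$ elements $\omega$ of the support with linearly independent $u_\omega$, and a set $J$ of $\rho$ rows on which these vectors form a nonsingular matrix. Its determinant is a nonzero integer. Condition on all the other $Z_\omega$. By (2.3) and Lemma 2.2(b), the vector $(Y_a)_{a\in J}$ has conditional density $O(\beta(\boldsymbol\sigma))$. Integrate the $F_a$ with $a\in J$, and bound each of the other $\kappa(\boldsymbol\sigma)$ factors by $r^{-d}$. For the last assertion, take normalized indicators of cubes. ∎

Finally, write $\xi\in\mathbb R^D$ as $(\xi^{(1)},\dots,\xi^{(k-1)})$ with $\xi^{(j)}\in\mathbb R^d$, and put $\xi^{(k)}=-\sum_{j<k}\xi^{(j)}$. Then $\langle\xi,Y(\sigma)\rangle=\sum_i\langle\xi^{(\sigma(i))},X_i\rangle$. Since the $k$ vectors $\xi^{(j)}$ sum to zero,
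$$\xi^{(j)}_s-\xi^{(j')}_s\ge|\xi|_\infty\quad\text{for some }j,j'\in[k]\text{ and }s\in[d].\tag{2.4}$$
For $\boldsymbol\xi=(\xi_1,\dots,\xi_q)\in\mathbb R^{qD}$, put $\boldsymbol\xi^\omega=\sum_l\xi_l^{(\omega_l)}$. If the weights have density $f_M$, then
$$\mathbb E\,e(-\langle\boldsymbol\xi,Y(\boldsymbol\sigma)\rangle)=\prod_\omega\widehat{f_M}(\boldsymbol\xi^\omega)^{n_\omega}.\tag{2.5}$$

## 3 An entropy–rank inequality

Put $h=(\log k)/(k-1)$, so that $\varepsilon_n^d=n^{d/2}e^{-hn}$. By Lemma 2.3, each unit of rank reduces the probability that $Y(\boldsymbol\sigma)=O(\varepsilon_n)$ by a factor of about $e^{hn}$. We show that it increases the number of balanced tuples by no more than this.

Call $B\subset\Omega$ *split* if there are a set $I\subset[q]$, indices $m(l)\in I$ and permutations $\pi_l$ of $[k]$ such that
$$B=\{\omega:\omega_l=\pi_l(\omega_{m(l)})\text{ for all }l\notin I\}.$$
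In this case $\operatorname{rk}B=|I|(k-1)$ and $|B|=k^{|I|}=e^{h\operatorname{rk}B}$.

**Lemma 3.1.** *Let $\nu$ be a probability measure on $B\subset\Omega$ under which each coordinate $\omega_l$ is uniform on $[k]$. Then $H(\nu)\le h\operatorname{rk}B$. If equality holds, then $B$ is split.*

*Proof.* Since row rank equals column rank, $\operatorname{rk}B$ is the dimension of the space $W(B)$ of functions on $B$ of the form $\sum_la_l(\omega_l)$, where each $a_l:[k]\to\mathbb R$ has sum zero. Let $B'$ be the support of $\nu$. Let $W_l\subset W(B')$ be the subspace obtained by using only $a_1,\dots,a_l$, with $W_0=0$.

Define a graph $G_l$ on $[k]$ by joining $j$ and $j'$ whenever two elements of $B'$ agree in their first $l-1$ coordinates and have $l$-th coordinates $j$ and $j'$. Let its components have sizes $b_1,\dots,b_t$, so that a spanning forest has $k-t$ edges. If $a$ has sum zero and $a(\omega_l)\in W_{l-1}$, then $a$ is constant on each component. Such functions $a$ form a space of dimension at most $t-1$. Therefore
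$$\dim W_l-\dim W_{l-1}\ge k-t.$$

On the other hand, the earlier coordinates determine the component containing $\omega_l$. By strict convexity of $b\log b$, we have $(b/k)\log b\le h(b-1)$ for $1\le b\le k$, with equality only at the endpoints. Hence
$$H(\omega_l\mid\omega_1,\dots,\omega_{l-1})\le\sum_{i=1}^t\frac{b_i}k\log b_i\le h(k-t)\le h(\dim W_l-\dim W_{l-1}).\tag{3.1}$$
Summing over $l$ gives $H(\nu)\le h\operatorname{rk}B'\le h\operatorname{rk}B$.

Suppose that equality holds. Then each $G_l$ is either connected or edgeless. Let $I$ be the set of $l$ for which it is connected. For $l\in I$ the conditional entropy in (3.1) is $\log k$, so the coordinates indexed by $I$ are independent. For $l\notin I$ we have $W_l=W_{l-1}$. Thus, for each $l\notin I$ and $j\in[k]$, there is an identity
$$1_{\omega_l=j}=\frac1k+\sum_{m\in I}a_m(\omega_m)\qquad\text{on }B'.$$
A sum of independent variables, two of which are nonconstant, takes at least three values. So the event $\{\omega_l=j\}$ depends on a single coordinate in $I$. As $j$ varies these events are disjoint and have probability $1/k$, so no two are independent. They therefore all depend on the same coordinate $\omega_{m(l)}$. Then $\omega_l$ is a surjective function of $\omega_{m(l)}$, which must be a permutation $\pi_l$. Hence $B'$ is split.

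Finally, $\operatorname{rk}B'=\operatorname{rk}B$, so the restriction map $W(B)\to W(B')$ is injective. The functions $1_{\omega_l=\pi_l(j)}-1_{\omega_{m(l)}=j}$ lie in $W(B)$ and vanish on $B'$. They therefore vanish on $B$, and $B=B'$. ∎

**Proposition 3.2.** *Let $B\subset\Omega$ have rank $\rho$, and let $\mathcal T(B)$ be the set of $q$-tuples of balanced partitions with support $B$.*

*(a) If $B$ is not split, then $|\mathcal T(B)|\ll e^{(h\rho-c)n}$.*

*(b) In all cases, $\sum_{\boldsymbol\sigma\in\mathcal T(B)}\beta(\boldsymbol\sigma)\ll\varepsilon_n^{-d\rho}$.*

*Proof.* (a) By Lemma 3.1 and compactness, there is $c>0$ such that $H(\nu)\le h\rho-2c$ for every $\nu$ on $B$ whose marginals are within $c$ of uniform. For large $n$ this covers the types of all tuples in $\mathcal T(B)$. Now apply (2.2).

(b) If $B$ is not split, use (a). If $B$ is split, there are $|B|^n=e^{h\rho n}$ tuples with columns in $B$. By Hoeffding's inequality, all but an exponentially small proportion have $n_\omega\ge n/(2|B|)$ for every $\omega\in B$. These have $\beta\ll n^{-d\rho/2}$, and the others have $\beta\le1$. ∎

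## 4 The Poisson limit

We now prove Theorem 1.2. Fix a finite union $U$ of bounded boxes in $\mathbb R^D$.

First we discard the unbalanced partitions. A partition with no empty part has rank $k-1$. By (2.1) and Lemma 2.3, the expected number of unbalanced partitions of this kind with $Y(\sigma)\in\varepsilon_nU$ is
$$\ll e^{-2n^{1/3}}k^n\varepsilon_n^D=o(1).$$
If any partition with an empty part has $Y(\sigma)\in\varepsilon_nU$, then all its loads are $O(\varepsilon_n)$. In that case $X_1+\dots+X_n=O(\varepsilon_n)$, which has probability $o(1)$.

Let $N$ be the number of balanced $\sigma\in\Sigma_n$ with $Y(\sigma)\in\varepsilon_nU$. We claim that, for every fixed $q\ge1$,
$$\mathbb E\,N(N-1)\cdots(N-q+1)\to(\lambda\operatorname{vol}U)^q.\tag{4.1}$$
This implies $\mathbb EN\to\lambda\operatorname{vol}U$ and $\mathbb P(N=0)\to e^{-\lambda\operatorname{vol}U}$. By Kallenberg's criterion [Ka], these two limits for all such $U$ give convergence to the Poisson process.

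The left side of (4.1) is the sum of $\mathbb P(Y(\boldsymbol\sigma)\in\varepsilon_nU^q)$ over tuples of distinct balanced elements of $\Sigma_n$. By Lemma 2.3 and Proposition 3.2(a), supports that are not split contribute $O(n^{qD/2}e^{-cn})$. The only split support that can occur is $\Omega$, because the $\sigma_l$ are inequivalent.

Call a tuple *generic* if its members are balanced and every $n_\omega$ is at least $m=\lceil n/(2k^q)\rceil$. The tuples with some $n_\omega<m$ form an exponentially small proportion of all $k^{qn}$ tuples, so those among them with support $\Omega$ also contribute $o(1)$. It remains to sum over the generic tuples in $\Sigma_n^q$.

Let $\Phi_{\boldsymbol\sigma}$ be the Fourier transform of the law of $Y(\boldsymbol\sigma)/\sqrt n$. Choose $B_0\subset\Omega$ so that $(u_\omega)_{\omega\in B_0}$ is a basis of $\mathbb R^{q(k-1)}$. For generic $\boldsymbol\sigma$, (2.5) gives
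$$|\Phi_{\boldsymbol\sigma}(\boldsymbol\xi)|\le\Psi_n(\boldsymbol\xi):=\prod_{\omega\in B_0}|\widehat f(\boldsymbol\xi^\omega/\sqrt n)|^m\le1.$$
The map $\boldsymbol\xi\mapsto(\boldsymbol\xi^\omega)_{\omega\in B_0}$ is a linear isomorphism, so Lemma 2.2(a) gives
$$\lim_{L\to\infty}\limsup_{n\to\infty}\int_{|\boldsymbol\xi|>L}\Psi_n=0.\tag{4.2}$$
By Fourier inversion, $Y(\boldsymbol\sigma)/\sqrt n$ has a continuous density $p_{\boldsymbol\sigma}$, and $p_{\boldsymbol\sigma}(z)=p_{\boldsymbol\sigma}(0)+o(1)$ for $z=o(1)$, uniformly in generic $\boldsymbol\sigma$. Thus
$$\mathbb P(Y(\boldsymbol\sigma)\in\varepsilon_nU^q)=k^{-qn}(\operatorname{vol}U)^q\big(p_{\boldsymbol\sigma}(0)+o(1)\big).\tag{4.3}$$

Now let $\boldsymbol\sigma$ be uniform among all $k^{qn}$ tuples. Then $Y(\boldsymbol\sigma)$ is a sum of $n$ independent copies of $u_\omega\otimes X$, with $\omega$ uniform on $\Omega$. This vector has mean zero. Its covariance is block diagonal, with $q$ blocks equal to
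$$\Lambda=\tfrac1k(\mathrm{Id}_{k-1}+\mathbf 1\mathbf 1^T)\otimes Q,\qquad\det\Lambda=k^{d(2-k)}(\det Q)^{k-1}.$$
The tuple is generic with probability $1-o(1)$. By the central limit theorem, $k^{-qn}\sum_{\text{generic}}\Phi_{\boldsymbol\sigma}$ converges pointwise to the Fourier transform of the corresponding Gaussian. By (4.2) we may integrate this limit, and so
$$k^{-qn}\sum_{\boldsymbol\sigma\text{ generic}}p_{\boldsymbol\sigma}(0)\to\big((2\pi)^{-D/2}(\det\Lambda)^{-1/2}\big)^q=(k!\lambda)^q.\tag{4.4}$$

Relabelling the parts of any $\sigma_l$ preserves genericity. It also preserves $p_{\boldsymbol\sigma}(0)$, since it acts on $Y(\boldsymbol\sigma)$ by a linear map of finite order. Restricting the sum in (4.4) to $\Sigma_n^q$ therefore divides it by $k!^q$. Together with (4.3), this proves (4.1) and Theorem 1.2.

## 5 Truncated weights

In this section we prove Proposition 2.1, whose hypotheses we assume throughout. Fix an integer $A\ge1$. Let
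$$1\le t\le1/\varepsilon_n,\qquad r=t\varepsilon_n,$$
and note that
$$r\le1,\qquad r^{-D}\le k^n,\qquad t\le k^n.\tag{5.1}$$
All estimates are uniform in $t$.

Let $\phi(z)=\prod_{a=1}^D(1-|z_a|)_+$ and $\phi_r(z)=r^{-D}\phi(z/r)$. Then $0\le\widehat\phi\le1$ and $\int\widehat\phi=\widehat\phi(0)=1$. Let $T\ge1$ be a constant, to be chosen in Lemma 5.3. Let $\chi(z)=\prod_a\chi_0(z_a)$, where $\widehat{\chi_0}$ is smooth and even, takes values in $[0,1]$, equals $1$ on $[-T,T]$, and vanishes outside $[-2T,2T]$. Put $w=\phi_r-\phi_r*\chi$, and
$$Z_{\rm low}=k^{-n}\sum_{\sigma\text{ balanced}}(\phi_r*\chi)(y+Y(\sigma)),\qquad Z_{\rm high}=k^{-n}\sum_{\sigma\text{ balanced}}w(y+Y(\sigma)).$$
Both are real, and
$$\min_\sigma|y+Y(\sigma)|_\infty\ge r\quad\Longrightarrow\quad Z_{\rm low}+Z_{\rm high}=0.\tag{5.2}$$

### 5.1 Low frequencies

Write $\|\cdot\|$ for the distance to the nearest integer.

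**Lemma 5.1.** *There is $\eta>0$ such that, for large $n$, the following event $\mathcal G$ has probability at least $1-k^{-An}$: for every $x\in\mathbb R^d$ with $1/n\le|x|\le n$, at least $n/2$ indices $i$ satisfy*
$$\|\langle x,X_i\rangle\|\ge\eta\min(|x|,1).$$

*Proof.* Let $x\ne0$, $K\ge1$ and $\eta<1/3$. The points $z$ with $|z|\le K$ and $\|\langle x,z\rangle\|<3\eta\min(|x|,1)$ lie in $O(1+K|x|)$ slabs of width $6\eta\min(1,1/|x|)$. They therefore fill a volume $O(\eta K^d)$. Given $\theta>0$, we may choose $K$ and then $\eta$ so that, for all $x\ne0$,
$$\mathbb P\big(\|\langle x,X_i\rangle\|<3\eta\min(|x|,1)\big)\le2\mathbb P(|X|>K)+O(\eta K^d)\le\theta.$$
The probability that this happens for more than $n/2$ indices is at most $2^n\theta^{n/2}$. Take a union bound over the $n^{O(1)}$ nonzero points $x'\in n^{-3}\mathbb Z^d$ with $|x'|\le2n$. If $\theta$ is small enough, the total is at most $k^{-An}$.

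Given $x$ as in the statement, let $x'$ be a nearest lattice point. For large $n$ we have $\min(|x'|,1)\ge\frac23\min(|x|,1)$ and $|\langle x-x',X_i\rangle|\le\sqrt d\,n^{-3}M\le\eta/n$. The bound for $x'$ thus implies the one required for $x$. ∎

**Lemma 5.2.** *Let $R=(1+\frac1n\sum_i|X_i|^2)^{1/2}$. If $n$ is large and $\mathcal G$ holds, then $Z_{\rm low}\gg n^{-D/2}R^{-D}$.*

*Proof.* Since $R\le2M$, the claimed lower bound is at least a fixed negative power of $n$. Also $|\phi_r*\chi|\le(4T)^D$. By (2.1), we may therefore include the unbalanced partitions in the sum. By Fourier inversion, the full sum is
$$\int\widehat\phi(r\xi)\,\widehat\chi(\xi)\,e(\langle\xi,y\rangle)\prod_{i=1}^n\psi_i(\xi)\,d\xi,\qquad\psi_i(\xi)=\frac1k\sum_{j=1}^ke(\langle\xi^{(j)},X_i\rangle).$$

Suppose first that $n^{-0.49}\le|\xi|_\infty\le2T$. Choose $j,j'$ as in (2.4) and put $x=\xi^{(j)}-\xi^{(j')}$, so that $n^{-0.49}\le|x|\ll1$. Expanding the square gives
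$$|\psi_i(\xi)|^2\le1-2k^{-2}\big(1-\cos2\pi\langle x,X_i\rangle\big)\le1-16k^{-2}\|\langle x,X_i\rangle\|^2.$$
On $\mathcal G$, this range contributes $O(\exp(-cn^{0.02}))$, which is negligible.

Now suppose that $|\xi|_\infty<n^{-0.49}$. The first three factors of the integrand are $1+o(1)$. Since $\sum_j\xi^{(j)}=0$, Taylor expansion gives
$$\prod_i\psi_i(\xi)=\exp\big(-P(\xi)+O(n|\xi|^3M^3)\big),\qquad P(\xi)=\frac{2\pi^2}k\sum_{i,j}\langle\xi^{(j)},X_i\rangle^2.$$
The error term is $O(n^{1-1.47+3/8})=o(1)$, so the integrand is $(1+o(1))e^{-P(\xi)}$ uniformly in this range. Since $P(\xi)\ll nR^2|\xi|^2$, the integral of $e^{-P}$ over the smaller box $|\xi|_\infty\le1/(\sqrt nR)$ is already $\gg n^{-D/2}R^{-D}$. ∎

### 5.2 High frequencies

Erdős's lemma [E] says that if $a_1,\dots,a_N\ge T$, then an open interval of length $T$ contains at most $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt{N+1}$ of the $2^N$ subset sums, counted with multiplicity.

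**Lemma 5.3.** *There are an even integer $q$ and a number $T$, depending only on $A,k,d,f$, such that for large $n$*
$$\mathbb EZ_{\rm high}^q\ll n^{-qD/2}t^{-A}.$$

*Proof.* Choose an even $q$ so large that
$$\log\frac q{kd}\ge4\big(\log2+(2A+2)\log k\big).\tag{5.3}$$
Then use Lemma 2.2(c) to choose $T$ so that, for large $n$,
$$|\widehat{f_M}(x)|\le k^{-2(q+A+1)}\qquad\text{whenever }|x|_\infty\ge T/2.\tag{5.4}$$
We have
$$\mathbb EZ_{\rm high}^q=k^{-qn}\sum_{\boldsymbol\sigma}E(\boldsymbol\sigma),\qquad E(\boldsymbol\sigma)=\mathbb E\prod_{l=1}^qw(y+Y(\sigma_l)),$$
where the sum runs over tuples of balanced partitions.

Note that $|w|\le\phi_r+\phi_r*|\chi|$. Each of these two functions is a product of $k-1$ functions on $\mathbb R^d$ with integral $O(1)$ and supremum $O(r^{-d})$, and this remains true after translation by $y$. Lemma 2.3 therefore gives
$$|E(\boldsymbol\sigma)|\ll\beta(\boldsymbol\sigma)\,r^{-d\kappa(\boldsymbol\sigma)}.\tag{5.5}$$
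We divide the tuples into three classes according to $\kappa=\kappa(\boldsymbol\sigma)$ and the type $\nu$.

(a) *Tuples with $\kappa\ge A$.* By (5.5) and Proposition 3.2(b), each support of rank $\rho=q(k-1)-\kappa$ contributes
$$\ll k^{-qn}\varepsilon_n^{-d\rho}(t\varepsilon_n)^{-d\kappa}=k^{-qn}\varepsilon_n^{-qD}t^{-d\kappa}\le n^{-qD/2}t^{-A}.$$
There are $O(1)$ supports.

(b) *Tuples with $\kappa<A$ and $H(\nu)\le(q-2A-2)\log k$.* By (5.5) and (5.1), each has $|E(\boldsymbol\sigma)|\ll k^{An}$. By (2.2), they contribute
$$\ll(n+1)^{k^q}k^{-(2A+2)n}k^{An}\ll k^{-(A+1)n}.$$

(c) *The remaining tuples.* These have $H(\nu)>(q-2A-2)\log k$. By Fourier inversion and (2.5),
$$|E(\boldsymbol\sigma)|\le\int\prod_{l=1}^q|\widehat w(\xi_l)|\prod_\omega|\widehat{f_M}(\boldsymbol\xi^\omega)|^{n_\omega}\,d\boldsymbol\xi.\tag{5.6}$$
The integrand vanishes unless $|\xi_l|_\infty\ge T$ for every $l$. Fix such a $\boldsymbol\xi$, and let
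$$\Omega_0=\{\omega\in\Omega:|\boldsymbol\xi^\omega|_\infty<T/2\}.$$

We first show that $\Omega_0$ is small. By (2.4) and the pigeonhole principle, there are a coordinate $s\in[d]$, a set $J$ of at least $q/d$ indices, and labels $j_l,j_l'$ for $l\in J$, such that
$$\big(\xi_l^{(j_l)}-\xi_l^{(j_l')}\big)_s\ge T\qquad(l\in J).$$
Take $\omega$ uniform on $\Omega$, and let $J'=\{l\in J:\omega_l\in\{j_l,j_l'\}\}$. Condition on $J'$ and on all $\omega_l$ with $l\notin J'$. The $s$-th coordinate of $\boldsymbol\xi^\omega$ is then a constant plus a uniformly random subset sum of $|J'|$ numbers, each at least $T$. Since $|J'|$ is binomial with parameters $|J|$ and $2/k$, Erdős's lemma gives
$$\frac{|\Omega_0|}{|\Omega|}\le\mathbb E\frac1{\sqrt{|J'|+1}}\le\Big(\mathbb E\frac1{|J'|+1}\Big)^{1/2}\le\Big(\frac k{2(|J|+1)}\Big)^{1/2}\le\Big(\frac{kd}q\Big)^{1/2}.$$

A measure of high entropy cannot concentrate on so small a set. Indeed, conditioning on whether $\omega\in\Omega_0$ gives
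$$H(\nu)\le\log2+q\log k-\tfrac12\nu(\Omega_0)\log\frac q{kd}.$$
By (5.3) it follows that $\nu(\Omega_0)\le1/2$. At least $n/2$ columns of $\boldsymbol\sigma$ thus lie outside $\Omega_0$, and by (5.4) the product over $\omega$ in (5.6) is at most $k^{-(q+A+1)n}$. Moreover,
$$\int|\widehat w|\le\int\widehat\phi(r\xi)\,d\xi=r^{-D}\le k^n.$$
Hence $|E(\boldsymbol\sigma)|\le k^{-(A+1)n}$, and this class contributes at most $k^{-(A+1)n}$.

By (5.1), $k^{-(A+1)n}\ll n^{-qD/2}t^{-A}$. This proves the lemma. ∎

### 5.3 Proof of Proposition 2.1

Write $\delta=\min_\sigma|y+Y(\sigma)|_\infty$, and take $q,T$ from Lemma 5.3. By Jensen's inequality,
$$\mathbb ER^{2m}\le2\,\mathbb E(1+|X|^2)^m\ll1$$
for each fixed $m\ge1$. Hence $\mathbb P(R>t^{1/(qD)})\ll t^{-A}$. Also $\mathbb P(\mathcal G^c)\le k^{-An}\le t^{-A}$.

Outside these two events, Lemma 5.2 gives $Z_{\rm low}\ge cn^{-D/2}t^{-1/q}$. By (5.2), Markov's inequality and Lemma 5.3,
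$$\mathbb P(\delta\ge t\varepsilon_n)\ll t^{-A}+\mathbb P\big(|Z_{\rm high}|\ge cn^{-D/2}t^{-1/q}\big)\ll t^{1-A}\qquad(1\le t\le1/\varepsilon_n).$$
Take $A=\lceil p\rceil+2$. For large $n$ we always have $\delta\le|y|+nM\le n^2$, so
$$\mathbb E\delta^p\ll\varepsilon_n^p\Big(1+\int_1^\infty t^{p-A}\,dt\Big)+n^{2p}\varepsilon_n^{A-1}\ll\varepsilon_n^p.\qquad∎$$

## 6 Large weights

We return to weights with density $f$. Put $M=n^{1/10}$, and call a weight *large* if its norm exceeds $M$, and *small* otherwise. Let $m$ be the number of large weights and $L$ the sum of their norms. Given the positions and values of the large weights, the small ones are independent with density $f_M$. For convenience, extend them to an infinite independent sequence with this density.

For loads $s_1,\dots,s_k$ with average $\bar s$, put
$$G=\Big(\sum_j|s_j-\bar s|^2\Big)^{1/2}.$$
Place all the large weights in the first part, so that $G\le L$. Then reveal the small weights one at a time, placing each weight $x$ in a part $j$ that minimizes $\langle s_j-\bar s,x\rangle$. Stop as soon as $G\le n^{1/4}$, and let $\tau\ge0$ be the number of small weights used.

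**Lemma 6.1.** *Suppose that $\mathbb Ee^{b|X|}<\infty$ for all $b$. For each fixed $a>0$ and all large $n$, we have $\mathbb Ee^{a(m+\tau)}\ll1$.*

*Proof.* Consider a step taken while $G>n^{1/4}$. Let $v$ be the unit vector in the direction of a longest $s_j-\bar s$; that vector has length at least $G/\sqrt k$. The numbers $\langle s_j-\bar s,x\rangle$ sum to zero, so the least of them is at most $-k^{-3/2}G|\langle v,x\rangle|$. The new value $G'$ satisfies
$$G'^2=G^2+2\min_j\langle s_j-\bar s,x\rangle+(1-1/k)|x|^2,$$
and hence
$$G'\le G+\frac{G'^2-G^2}{2G}\le G-k^{-3/2}|\langle v,x\rangle|+n^{-1/20}.$$

For any $K\ge1$, uniformly in unit vectors $v$,
$$\int e^{-bk^{-3/2}|\langle v,x\rangle|}f_M(x)\,dx\le2\mathbb P(|X|>K)+O(K^{d-1}/b).$$
Choose $K$ and then $b$ so that this is at most $e^{-a}/2$. For large $n$, each step then satisfies
$$\mathbb E[e^{bG'}\mid\text{the past}]\le e^{-a}e^{bG}.$$
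Writing $G_i$ for the value after $i$ steps, the process $e^{bG_i+ai}$ stopped at $\tau$ is therefore a supermartingale. It follows that the conditional expectation of $e^{a\tau}$, given the large weights, is at most $e^{bL}$. Finally,
$$\mathbb Ee^{a(m+\tau)}\le\mathbb Ee^{am+bL}\le\big(1+\mathbb E[e^{a+b|X|}1_{|X|>M}]\big)^n\le\big(1+e^{a-M}\mathbb Ee^{(b+1)|X|}\big)^n\ll1.\qquad∎$$

*Proof of Theorem 1.3.* By continuity and homogeneity, $|y|_\infty\ll g(y)\ll|y|_\infty$.

Assume (a), and fix $p>0$. Apply Lemma 6.1 with $a=8p\log k$, and write $N=m+\tau$.

If $N\le n/2$, then only genuine weights have been placed, and their imbalance $y$ is $O(n^{1/4})$. Since $\tau$ is a stopping time, the remaining $n'=n-N$ weights are conditionally independent with density $f_M$. For large $n$ we have $n'^{1/10}\le M\le n'^{1/8}$ and $|y|\le n'^{1/3}$. Proposition 2.1 gives
$$\mathbb E[\Delta_n^p1_{N\le n/2}]\ll\mathbb E[\varepsilon_{n-N}^p1_{N\le n/2}]\le\varepsilon_n^p\,\mathbb Ek^{pN}\ll\varepsilon_n^p.$$

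When $N>n/2$ we use the trivial bound $\Delta_n\ll\sum_i|X_i|$. By the Cauchy–Schwarz inequality and Lemma 6.1,
$$\mathbb E[\Delta_n^p1_{N>n/2}]\ll n^p\,\mathbb P(N>n/2)^{1/2}\ll n^pk^{-2pn}\ll\varepsilon_n^p.$$

Thus every moment of $\Delta_n/\varepsilon_n$ is bounded, and each power of $\Delta_n/\varepsilon_n$ is uniformly integrable. By (1.1),
$$\mathbb E(\Delta_n/\varepsilon_n)^p\to\int_0^\infty pt^{p-1}e^{-\lambda Vt^D}\,dt=\Gamma(1+p/D)(\lambda V)^{-p/D},$$
which is (b).

Conversely, assume (b). Suppose that $|X_1|>M_0n$ and that $|X_i|\le M_0$ for all $i\ge2$. In every partition, the load containing $X_1$ then differs from each other load by at least $M_0$, so $\Delta_n\gg1$. Consequently, for every fixed $p$,
$$2^{-n}\,\mathbb P(|X|>M_0n)\ll\mathbb E\Delta_n^p\ll n^{p/2}k^{-pn/D}.$$
Since $p$ is arbitrary, the tail of $|X|$ decays faster than every exponential. This is (a). ∎
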